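\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PT}{\widetilde{\mathbb{P}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}_+}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
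\newenvironment{pf}{\noindent{\it Proof. }}{\hfill$\Box$\par\vskip3mm}

\begin{document}

\title{The Critical Exponent in the $L^p$-Liouville Theorem\\ for Invariant Hypoelliptic Operators on Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every left invariant H\"ormander operator with drift on a connected noncompact Lie group, we determine the exponents $p\in[1,\infty[$ for which a nontrivial subsolution belongs to $L^p$ of the right Haar measure. No homogeneity, symmetry or unimodularity is assumed. On unimodular groups the answer covers all $p>0$.
\end{abstract}

\section{Introduction}

We study the integrability of the solutions to the inequality
\begin{equation}\label{ineq}
\LL u\ge 0\ \mbox{ in } G,\qquad \LL:=\sum_{j=1}^m X_j^2+X_0,
\end{equation}
where $G$ is a connected noncompact Lie group. We make two assumptions.
\begin{itemize}
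\item[(H1)] $X_0,\dots,X_m$ belong to the Lie algebra $\fg$ of the left invariant vector fields on $G$.
\item[(H2)] $X_0,\dots,X_m$ generate $\fg$.
\end{itemize}
Integrals and $L^p$ spaces refer to a \emph{right} Haar measure. A \emph{subsolution} is a function $u\in L^1_{\rm loc}$ satisfying \eqref{ineq} in the sense of distributions. We say that $\LL$ has the \emph{$L^p$-Liouville property} if every subsolution with $\int|u|^p<\infty$ vanishes almost everywhere.

Kogoj and Lanconelli \cite{KL} proved, for unimodular groups on $\R^n$ and $1\le p<\infty$, that $L^p$ subsolutions are nonpositive and that $L^p$ solutions vanish. When $G$ is a homogeneous group of homogeneous dimension $Q\ge3$ and $\LL$ is homogeneous of degree two, they showed that the $L^p$-Liouville property holds exactly for $p\le Q/(Q-2)$. We find the exact range under (H1) and (H2) alone. It depends on two numbers.

\medskip\noindent
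\emph{The exponent $\gamma$.} If $G$ is not amenable, let $\gamma=\infty$. Suppose that $G$ is amenable, that is, compact modulo its radical. Then, on each irreducible subquotient of the adjoint representation, $g\in G$ acts as $e^{\alpha(g)}$ times an isometry of a suitable Euclidean structure, where $\alpha:G\to\R$ is a continuous homomorphism. We call the nonzero $\alpha$'s the \emph{roots}, and use the same letters for their differentials. If $\alpha(X_0)<0$ for some root, let $\gamma=\infty$. Otherwise consider the open convex cone
\[
\Pi:=\Big\{\xi\in\R^m\ :\ \sum_{j=1}^m\xi_j\,\alpha(X_j)>0\ \mbox{ for every root with }\alpha(X_0)=0\Big\}.
\]
Let $\gamma=\infty$ if $\Pi=\emptyset$, and $\gamma=0$ if $\Pi=\R^m$. In the remaining case, $\gamma\ge1$ is the degree of the positive homogeneous harmonic function in $\Pi$ which vanishes on $\partial\Pi$. Thus $\gamma=1$ for a half-space and $\gamma=\pi/\vartheta$ for a wedge of angle $\vartheta$.

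\medskip\noindent
\emph{The dimension $Q$.} Let $\gamma<\infty$, and let $H$ be the largest quotient of $G$ having polynomial growth (see Lemma \ref{split}). By Losert's theorem \cite{Lo}, applied to $H$ modulo its maximal compact normal subgroup, there is a proper continuous homomorphism with cocompact image
\begin{equation}\label{theta}
\theta:H\longrightarrow N\rtimes K,\qquad \theta(g)=(x(g),\kappa(g)),
\end{equation}
where $N$ is a simply connected nilpotent Lie group and $K$ is a compact group of automorphisms of $N$. We fix any such $\theta$, and shrink $K$ so that $\kappa(H)$ is dense in it. We identify $N$ with its Lie algebra $\fn$ and put $V=\fn/[\fn,\fn]$. The $K$-equivariant projection of $x(g)$ onto the space $V^K$ of $K$-fixed vectors is a homomorphism $H\to V^K$. Let $b\in V^K$ be the image of $X_0$ under its differential. Let $\fn_1=\fn$, let $\fn_2$ be the preimage of $\R b$ in $\fn$, and define
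\[
\fn_i:=\sum_{j+l=i}[\fn_j,\fn_l]\quad(i\ge3),\qquad Q:=\sum_{i\ge1}\dim\fn_i .
\]
If $b=0$, then $Q$ is the degree of volume growth of $H$. If $b\ne0$, it is larger.

\medskip
The critical exponent is
\[
p_*:=\begin{cases}
1&\mbox{if }\gamma\ge2,\\[1mm]
\dfrac{Q}{Q+\gamma-2}&\mbox{if }\gamma<2\mbox{ and }Q+\gamma>2,\\[3mm]
\infty&\mbox{if }\gamma<2\mbox{ and }Q+\gamma\le2.
\end{cases}
\]

\begin{theorem}\label{main}
Let $1\le p<\infty$. Then $\LL$ has the $L^p$-Liouville property if and only if $p\le p_*$. For every $p>p_*$ there is a smooth bounded subsolution $u\in L^p$ with $u\le0$, $u\not\equiv0$.
\end{theorem}

On unimodular groups, which include the setting of \cite{KL}, the answer is simpler and extends to $p<1$.

\begin{theorem}\label{unimod}
Let $G$ be unimodular and $0<p<\infty$.
\begin{itemize}
\item[(i)] If $G$ has exponential growth, $\LL$ has the $L^p$-Liouville property if and only if $p\le1$.
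\item[(ii)] If $G$ has polynomial growth, $\LL$ has the $L^p$-Liouville property if and only if $(Q-2)p\le Q$.
\end{itemize}
\end{theorem}

For Kolmogorov operators, Theorem \ref{main} reads as follows.

\begin{corollary}\label{kolm}
Let $\LL=\operatorname{div}(A\nabla)+\langle Bx,\nabla\rangle-\partial_t$ be hypoelliptic in $\R^{n+1}$, with constant matrices $A=A^T\ge0$ and $B$, and use the measure $e^{t\operatorname{trace}B}dx\,dt$. If $B$ has an eigenvalue with positive real part, then $p_*=1$. Otherwise $p_*=1+2/d$, where $d$ is the sum of the squares of the sizes of the complex Jordan blocks of $B$ with eigenvalue in $i\R$, and $p_*=\infty$ if $d=0$.
\end{corollary}

\begin{remark}{\rm
Bonfiglioli and Kogoj \cite{BK} removed unimodularity from the nonsharp theorems of \cite{KL} by using the right Haar measure. Their conclusion for subsolutions is again $u\le0$. All the operators of \cite{KL,BK} satisfy (H1) and (H2); see \cite[Section 2]{BK}. In the homogeneous case $\fn_i$ is the sum of the layers of weight at least $i$, so that $Q$ is the homogeneous dimension and we recover \cite[Theorem 1.4]{KL}.}
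\end{remark}

\begin{remark}{\rm
For $0<p<1$, \cite[Theorem 1.2]{KL} concerns nonnegative solutions, while Theorem \ref{unimod} covers subsolutions of any sign. This extension can fail on non-unimodular groups (Section \ref{small}). We do not classify the range $p<1$ for those groups.}
\end{remark}

\begin{remark}{\rm
The link between Liouville properties and the integrability of the Green function is developed for Riemannian manifolds by Grigor'yan, Pessoa and Setti \cite{GPS}, and for graphs by Hao and Sun \cite{HS}. If $G$ has polynomial growth, $b=0$ and $X_1,\dots,X_m$ alone generate $\fg$, that integrability can be read from the Gaussian bounds of Alexopoulos \cite{Al}. Our proof uses no heat kernel bounds on $G$.}
\end{remark}

\begin{remark}{\rm
Apart from $\fn_2$, the ideals $\fn_i$ form the weight filtration of B\'enard and Breuillard \cite{BB1,BB2}, who proved limit theorems for non-centered random walks on nilpotent groups. Brieussel, Tessera and Zheng \cite{BTZ} use that filtration to bound the displacement of walks on groups of polynomial growth; Lemma \ref{spread} below is an estimate of the same kind. The idea that Brownian motion in a cone defined by the roots governs diffusion on an amenable group is due to Varopoulos \cite{Va}, who used it for the large time decay of heat kernels.}
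\end{remark}

Section \ref{sec:pot} reduces the problem to the integrability of potentials. Section \ref{sec:geo} contains the geometry of the group, and Section \ref{sec:est} the resulting potential estimates. The two halves of Theorem \ref{main} are proved in Sections \ref{sec:ex} and \ref{sec:li}, and Theorem \ref{unimod} in Section \ref{sec:un}. Section \ref{sec:examples} gives examples and proves Corollary \ref{kolm}.

\section{A reduction to potentials}\label{sec:pot}

We write $p'=p/(p-1)$ and $\rho_gf(x)=f(xg)$. We denote by $\cD$ the set of nonzero nonnegative functions in $C_0^\infty$, and by $\ell(g)$ the distance of $g$ from the identity $e$ in a left invariant Riemannian metric. Positive constants $c,C$ may change from line to line.

The formal adjoint of $\LL$ is $\LL^*=\sum X_j^2-X_0$. By H\"ormander's theorem \cite{Ho}, both operators are hypoelliptic, also after adding a constant. Moreover, for bounded open sets $O'\Subset O$ there is $\eta\in\,]0,1[$ such that
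\begin{equation}\label{subell}
\|w\|_{H^\eta(O')}\le C\big(\|w\|_{L^2(O)}+\|\LL w\|_{L^2(O)}\big)
\end{equation}
for smooth $w$, and likewise for $\LL^*$.

Let $W$ be the Brownian motion in $\R^m$ generated by $\Delta$, with filtration $(\cF_t)$. Define
\[
dz_t=-\sum_{j=1}^mX_j(z_t)\circ dW_t^j-X_0(z_t)\,dt,\qquad z_0=e,\qquad h_t:=z_t^{-1}.
\]
We use the following standard facts (see, e.g., \cite{Li}). For a bounded stopping time $\sigma$, the process $h_{\sigma+t}h_\sigma^{-1}$ is a copy of $h$ driven by the increments of $W$ after $\sigma$. The variable $\sup_{t\le1}\ell(h_t)$ has exponential moments of all orders. For a continuous homomorphism $\alpha:G\to\R$,
\begin{equation}\label{alpha}
\alpha(h_t)=\sum_{j=1}^m\alpha(X_j)W_t^j+\alpha(X_0)\,t.
\end{equation}
The operators $P_tf=\EE\rho_{h_t}f$ and $P_t^*f=\EE\rho_{z_t}f$ form mutually adjoint Markov semigroups, generated by $\LL$ and $\LL^*$. They are contractions on every $L^q$ and preserve integrals. We have $X\rho_gf=\rho_g\big((\Ad(g^{-1})X)f\big)$ and $\|\Ad(g)\|\le Ce^{C\ell(g)}$. Hence, for $f\in C_0^\infty$, all left invariant derivatives of $P_tf$ and $P_t^*f$ lie in $L^1\cap L^\infty$, locally uniformly in $t$. We put
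\[
U_Tf:=\int_0^TP_tf\,dt,\qquad Uf:=\int_0^\infty P_tf\,dt\quad(f\ge0).
\]
Finally, for $v\in L^2$,
\begin{equation}\label{energy}
\EE\|\rho_{h_t}v-v\|_2^2=2\langle v-P_tv,v\rangle.
\end{equation}

A continuous function $\psi:G\to[0,\infty[$ will be called an \emph{admissible length} if $\psi(e)=0$ and
\[
\psi(g^{-1})=\psi(g),\qquad\psi(gg')\le\psi(g)+\psi(g'),\qquad\EE\psi(h_t)^2\le t\quad\mbox{for all }t>0.
\]

\begin{lemma}\label{local}
The admissible lengths are uniformly bounded on every compact set.
\end{lemma}

\begin{pf}
Let $\nu$ be the probability measure $\int_0^\infty e^{-t}\,\PP(h_t\in\cdot)\,dt$. Since $(1-\LL^*)\nu=\delta_e$, we have $\nu\ne\delta_e$, and $\nu$ is smooth away from $e$. Hence there is a compact set $S_0$ on which $\nu$ has a bounded density and positive mass. An admissible $\psi$ satisfies $\int\psi^2d\nu\le1$. So there are $a,c>0$, independent of $\psi$, such that $S=S_0\cap\{\psi\le a\}$ has measure $|S|\ge c$.

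Let $S_1\ni e$ be compact and connected. If $\max_{S_1}\psi\ge3Ja$ for an integer $J$, choose $g_j\in S_1$ with $\psi(g_j)=3ja$ for $1\le j\le J$. The sets $Sg_j$ are disjoint and contained in $S_0S_1$. Thus $J\le|S_0S_1|/c$.
\end{pf}

\begin{proposition}\label{reduction}
Let $1\le p<\infty$.
\begin{itemize}
\item[(i)] If there is a nonzero subsolution in $L^p$, then $p>1$ and $Uf\in L^p$ for some $f\in\cD$.
\item[(ii)] If $\min\{Uf,1\}\in L^p$ for some $f\in\cD$, then there is a nonzero, nonpositive, smooth and bounded subsolution in $L^p$.
\end{itemize}
\end{proposition}

\begin{pf}
As in \cite[Section 5]{KL}, the mollification $u\mapsto\int u(y\,\cdot)J(y)\,dy$, with $J\in\cD$, produces smooth functions and preserves subsolutions and $L^p$.

(i) We may therefore assume that the subsolution $u$ is smooth. Let $f\in C_0^\infty$ satisfy $0\le f\le\LL u$, and let $\varphi\in\cD$ and $w=P_s^*\varphi$. Choose cutoff functions $0\le\chi_k\le1$, equal to $1$ on larger and larger compact sets, with uniformly bounded left invariant derivatives of first and second order. Since $w$ and its derivatives lie in $L^1\cap L^\infty$,
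\[
\langle u,\LL^*w\rangle=\lim_k\langle u,\LL^*(\chi_kw)\rangle=\lim_k\langle\LL u,\chi_kw\rangle\ge\langle f,w\rangle.
\]
Integration over $s\in[0,T]$ gives $P_Tu-u\ge U_Tf$. Hence $\|U_Tf\|_p\le2\|u\|_p$ for all $T$. If $\LL u\not\equiv0$, we can take $f\in\cD$. Then $Uf\in L^p$, and $p>1$ because $\|U_Tf\|_1=T\|f\|_1$.

Suppose that $\LL u\equiv0$. The same argument, applied to $\pm u$, gives $P_tu=u$. Then $P_t|u|^p\ge|u|^p$, with equality since the two integrals agree. The function $v=\min\{|u|^p,1\}$ satisfies $P_tv\le v$, and again equality holds. By \eqref{energy}, all positive multiples of $g\mapsto\|\rho_gv-v\|_2$ are admissible. By Lemma \ref{local}, $v$ is constant. Since $G$ has infinite measure, $u=0$, a contradiction.

(ii) The function $w=\min\{Uf,1\}$ satisfies $P_tw\le w$, so that $\LL w\le0$ in the sense of distributions. It suffices to mollify $-w$.
\end{pf}

\section{Some geometric properties of the group}\label{sec:geo}

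\begin{lemma}\label{split}
Let $\gamma<\infty$. Then $G=E\rtimes H$, where $E$ is simply connected and nilpotent, and $H\simeq G/E$ is noncompact and is the largest quotient of polynomial growth. The roots vanish on $E$. The Lie algebra of $E$ is a direct sum of $H$-invariant subspaces $\fe_\alpha$, one for each root, and for $g=nk$ with $n\in E$, $k\in H$,
\begin{equation}\label{adbound}
\|\Ad(k)|_{\fe_\alpha}\|\le Ce^{\alpha(g)}(1+\ell(g))^C,\qquad\|\log n\|\le Ce^{C\ell(g)}.
\end{equation}
If $G$ is unimodular, there are no roots and $G=H$.
\end{lemma}

\begin{pf}
For $\xi\in\Pi$ and small $\eps>0$, every root is positive at $X_0+\eps\sum\xi_jX_j$. After a perturbation we obtain $Y\in\fg$ at which the roots take distinct positive values. If there is a root, then $\operatorname{trace}\ad Y>0$ and $G$ is not unimodular.

Let $\fh$ and $\fe_\alpha$ be the sums of the generalized eigenspaces of $\ad Y$ whose eigenvalues have real part $0$ and $\alpha(Y)$, respectively. Real parts add under brackets. So $\fh$ is a subalgebra containing $Y$, $[\fh,\fe_\alpha]\subseteq\fe_\alpha$, and $\fe=\bigoplus\fe_\alpha$ is a nilpotent ideal. The roots vanish on $\fe=[Y,\fe]$. The universal cover of $G$ is the corresponding semidirect product $E\rtimes\widetilde H$. If $nk$ is central in it, then $\Ad(\exp tY)$ fixes $\log n$ for all $t$, whence $n=e$. The kernel of the covering therefore lies in $\widetilde H$, and $G=E\rtimes H$.

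Intersect a composition series of $\fg$ with $\fh$ and with $\fe_\alpha$. In suitable bases, $\Ad(k)|_{\fh}$ and $e^{-\alpha(k)}\Ad(k)|_{\fe_\alpha}$ are then block triangular with orthogonal diagonal blocks. A connected Lie group has polynomial growth exactly when all the eigenvalues of its adjoint representation have modulus one \cite{Gu}. Thus $H$ has polynomial growth, and $E$ is trivial in every quotient with this property. If there is a root, it is unbounded on $H$; if there is none, $H=G$. In both cases $H$ is noncompact.

Write $g$ as a product of $r\le\ell(g)+1$ elements of the unit ball. A product of $r$ bounded block triangular matrices as above has norm at most $Cr^C$, which gives the first bound. For the second, $n$ is a product of $r$ elements of $E$ whose logarithms have norm at most $Ce^{Cr}$, and $E$ is nilpotent.
\end{pf}

\emph{In the rest of this section $G=H$ has polynomial growth}; in particular it is unimodular. The results will be applied later to the quotient $H$ and to the projection of $\LL$ on it, which also satisfies (H1) and (H2).

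The ideals $\fn_i$ are decreasing, $K$-invariant and zero for large $i$, and $[\fn_i,\fn_j]\subseteq\fn_{i+j}$. Fix a $K$-invariant inner product on $\fn$. Let $\fm_i$ be the orthogonal complement of $\fn_{i+1}$ in $\fn_i$, and let $x^{(i)}$ be the component of $x$ in $\fm_i$; we say that it has weight $i$. Define
\[
|(x,\kappa)|:=\max_i\|x^{(i)}\|^{1/i},\qquad|g|:=|\theta(g)|,\qquad B_R:=\{g\in G:|g|\le R\}.
\]
The sets $B_R$ are compact, and $|g^{-1}|=|g|$.

\begin{lemma}\label{gauge}
There is a constant $C$, independent of $r$, such that
\begin{equation}\label{product}
|g_1\cdots g_r|\le C\big(1+|g_1|+\dots+|g_r|\big)
\end{equation}
in $N\rtimes K$, hence also in $G$. Moreover, $cR^Q\le|B_R|\le CR^Q$ for $R\ge1$.
\end{lemma}

\begin{pf}
The $N$-component of $g_1\cdots g_r$ is a product of $r$ elements of $N$ with gauges $|g_1|,\dots,|g_r|$. By the Campbell--Hausdorff formula, its $\fm_i$-component is a combination of projections of brackets of homogeneous components of these elements, of total weight at most $i$. The coefficients are bounded independently of $r$. Its norm is thus at most $C(1+\sum|g_j|)^i$, and \eqref{product} follows.

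Choose a continuous, compactly supported $\chi\ge0$ on $N\rtimes K$ which is positive on a compact set $S$ with $\theta(G)S=N\rtimes K$. The function $y\mapsto\int_G\chi(\theta(g)^{-1}y)\,dg$ is continuous, positive and left $\theta(G)$-invariant. So it is bounded above and away from zero. Integrate it over $\{|y|\le R\}$, a set of measure $cR^Q$. By \eqref{product}, for large $R$ the result lies between $c|B_{R/C}|$ and $C|B_{CR}|$.
\end{pf}

\begin{lemma}\label{spread}
We have $\EE|h_t|\le C\sqrt t$ for $t\ge1$.
\end{lemma}

\begin{pf}
Let $\pi(g)\in V$ be the class of $x(g)$. Since $\pi(gg')=\pi(g)+\kappa(g)\pi(g')$, the functions $X_j\pi$ are bounded and $\LL\pi(g)=\kappa(g)\LL\pi(e)$. The $V^K$-component of $\LL\pi(e)$ is $b$.

Conjugation of $\theta$ by an element of $N$ with class $w\in V$ changes $1+|g|$ by a bounded factor, leaves $b$ unchanged, and replaces $\LL\pi(e)$ by $\LL\pi(e)-\Lambda w$. Here $\Lambda=\sum_{j\ge1}A_j^2+A_0$, and the operators $A_j=d\kappa(X_j)$ on $V$ are skew-symmetric. If $\Lambda^Tw'=0$, pairing with $w'$ gives $A_jw'=0$ for $j\ge1$, and then $A_0w'=0$. By (H2) and the density of $\kappa(G)$, we get $w'\in V^K$. Hence $\Lambda$ maps onto the orthogonal complement of $V^K$, and we may assume $\LL\pi\equiv b$. Then $\EE\pi(h_1)=b$, so that $\EE\,x(h_1)^{(1)}=0$.

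By \eqref{product}, $|g|\le C(1+\ell(g))$. So $|h_1|$ has moments of all orders, and it suffices to consider integer times. Let $x_r$ be the $N$-component of the product of $r$ independent copies of $\theta(h_1)$. Then $x_{r+1}=x_r\,y_r$ where, conditionally on the past, $y_r^{(1)}$ has mean zero and $|y_r|$ has the law of $|h_1|$. We prove by induction on $i$ that
\[
\big(\EE\|x_r^{(i)}\|^q\big)^{1/q}\le C_q\,r^{i/2}\qquad\mbox{for all }q\ge2.
\]
Put $a_r=1+\max_{l<i}\|x_r^{(l)}\|^{1/l}$, with $a_r=1$ if $i=1$. The increment $x_{r+1}^{(i)}-x_r^{(i)}$ is a combination of projections of brackets of total weight at most $i$, each containing a component of $y_r$. The terms in which $y_r$ occurs only once, through $y_r^{(1)}$, are martingale differences bounded by $Ca_r^{i-1}|y_r|$. The other terms occur only if $i\ge2$, and are bounded by $Ca_r^{i-2}(1+|y_r|)^i$. By Burkholder's inequality and the induction hypothesis, the two sums have $L^q$ norms $O(r^{1/2}r^{(i-1)/2})$ and $O(r\cdot r^{(i-2)/2})$.
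\end{pf}

The next proposition is the main tool for the existence of subsolutions.

\begin{proposition}\label{key}
There is $C$ such that $\psi(g)\le C(1+|g|)$ for every admissible length $\psi$ and every $g\in G$.
\end{proposition}

\begin{pf}
It suffices to find a constant $A$ with the following property: for all $R\ge1$, all admissible $\psi$ and all $g\in B_R$, there is $s\in G$ with
\begin{equation}\label{halving}
\psi(s)\le AR\quad\mbox{and}\quad|s^{-1}g|\le R/2.
\end{equation}
Indeed, then $\sup_{B_R}\psi\le AR+\sup_{B_{R/2}}\psi$, and we conclude by iteration and Lemma \ref{local}. Suppose that, for each $i\in\mathbb N$, the property fails with $A=i$ for some $R_i,\psi_i,g_i$. Taking $s=g_i$ and using Lemma \ref{local}, we see that $R_i\to\infty$.

Let $\delta_R$ be the linear map equal to $R^l$ on $\fm_l$; it commutes with $K$. As $R\to\infty$, the group laws $\delta_{1/R}(\delta_Rx\cdot\delta_Ry)$ converge locally uniformly to the law of a graded nilpotent group $N_\infty$. Its bracket of $x\in\fm_j$ and $y\in\fm_l$ is $[x,y]^{(j+l)}$, and $K$ acts on it by automorphisms. Put $\theta_i(g)=(\delta_{1/R_i}x(g),\kappa(g))$, and take all limits in $i$ along a fixed free ultrafilter. Then
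\[
Z:=\big\{\lim\theta_i(s_i)\ :\ s_i\in G,\ \ |s_i|+\psi_i(s_i)=O(R_i)\big\}
\]
is a subgroup of $N_\infty\rtimes K$. We claim that it is dense.

Constant sequences show that $\overline Z\supseteq K$. So $\overline Z=Z_0\rtimes K$ for a subgroup $Z_0$ of $N_\infty$. Define the linear form $\beta$ on $\fn$ by $\beta(x)=\langle x+[\fn,\fn],b\rangle/\|b\|^2$ if $b\ne0$, and $\beta=0$ if $b=0$. By the definition of the $\fn_l$, the derived algebra of $N_\infty$ is $(\fm_2\cap\ker\beta)\oplus\fm_3\oplus\cdots$. Thus the abelianization of $N_\infty$ is the map $x\mapsto(x^{(1)},\beta(x^{(2)}))$. A subgroup of a nilpotent group which maps onto the abelianization is the whole group. It is therefore enough to check the following two facts.

\emph{$Z_0$ contains $\fm_1$.} Let $w\in\fm_1$. For $j\ge0$ write $(jw,1)=\theta(a_j)c_j$, with the $c_j$ in a fixed compact set. The elements $a_j^{-1}a_{j+1}$ stay in a compact set, so that $\psi_i(a_j)\le C(1+j)$ by Lemma \ref{local}. For $s_i=a_{\lfloor R_i\rfloor}$, the limit of $\theta_i(s_i)$ has $N_\infty$-component $w$.

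\emph{If $b\ne0$ and $a>0$, then $Z_0$ contains a point $y$ with $\beta(y^{(2)})=a$.} The map $g\mapsto\beta(x(g))$ is a homomorphism whose differential takes the value $1$ at $X_0$. Apply Chebyshev's inequality at time $t=aR_i^2$, using \eqref{alpha}, Lemma \ref{spread} and the admissibility of $\psi_i$. We find a value $s_i$ of $h_t$ such that
\[
|s_i|+\psi_i(s_i)+|\beta(x(s_i))-aR_i^2|=O(R_i).
\]
Since $\beta$ vanishes on $\fn_3$ and $x(s_i)^{(1)}=O(R_i)$, the $N_\infty$-component of $\lim\theta_i(s_i)$ is the required point.

The claim is proved. Let $g_\infty=\lim\theta_i(g_i)$, and choose $z=\lim\theta_i(s_i)\in Z$ with $|z^{-1}g_\infty|<1/2$. Then $|s_i^{-1}g_i|\le R_i/2$ for infinitely many $i$, while $\psi_i(s_i)=O(R_i)$. So \eqref{halving} holds with $A=i$ for some large $i$, a contradiction.
\end{pf}

\section{Some estimates for the operators $U_T$}\label{sec:est}

Let $G$ be arbitrary again. In the first two statements
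\[
f\in\cD,\quad f\le1,\quad\|f\|_1\le1,\quad T\ge2,\qquad u=U_Tf,\quad\omega(\lambda)=|\{u>\lambda\}|.
\]
The constants in the estimates do not depend on $f$ or $T$. Note that $u\le T$ and $\omega(\lambda)\le T/\lambda$.

\begin{lemma}\label{distr}
Let $\lambda>0$. If $G$ is not amenable, then $\omega(2\lambda)\le C/\lambda$. If $G$ has polynomial growth, then
\begin{equation}\label{rec}
\omega(2\lambda)\le C\lambda^{-1}\big(1+\omega(\lambda)\big)^{2/Q}.
\end{equation}
\end{lemma}

\begin{pf}
The function $u$ is smooth and vanishes at infinity, and $\LL u=P_Tf-f$ has $L^1$ norm at most $2$. Fix a smooth $\Phi:\R\to[0,1]$, equal to $0$ on $]-\infty,1]$ and to $1$ on $[2,\infty[$. Then $v=\Phi(u/\lambda)\in C_0^\infty$, and
\[
\LL v=\lambda^{-1}\Phi'(u/\lambda)\LL u+\lambda^{-2}\Phi''(u/\lambda)\sum_{j=1}^m(X_ju)^2.
\]
Let $\Psi$ vanish on $]-\infty,1]$ and satisfy $\Psi''=|\Phi''|$. Since $\Psi'$ is bounded and $\int\LL(\Psi(u/\lambda))=0$, the last term has $L^1$ norm at most $C/\lambda$. Thus $\|\LL v\|_1\le C/\lambda$, and \eqref{energy} gives
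\[
\EE\|\rho_{h_t}v-v\|_2^2\le2\|v-P_tv\|_1\le2t\|\LL v\|_1\le Ct/\lambda.
\]
Hence $g\mapsto c\sqrt\lambda\,\|\rho_gv-v\|_2$ is an admissible length.

If $G$ is not amenable, its regular representation has no almost invariant vectors \cite{Pa}. That is, $\|v\|_2\le C\sup_{g\in S}\|\rho_gv-v\|_2$ for a fixed compact set $S$. Lemma \ref{local} gives $\omega(2\lambda)\le\|v\|_2^2\le C/\lambda$.

If $G$ has polynomial growth, we use the averaging argument of Coulhon and Saloff-Coste \cite{CS}. Choose $R=C(1+\omega(\lambda))^{1/Q}\ge1$ so that $|B_R|\ge2\omega(\lambda)$, and let $v_R$ be the mean of $\rho_gv$ over $g\in B_R$. Then $v_R\le\|v\|_1/|B_R|\le1/2$. By Proposition \ref{key}, $\omega(2\lambda)\le4\|v-v_R\|_2^2\le CR^2/\lambda$.
\end{pf}

\begin{proposition}\label{poly}
Let $G$ have polynomial growth, and let $1<p<\infty$ and $\eps>0$. Then
\begin{equation}\label{sumnorm}
\|U_Tf\|_{L^1+L^p}\le C\,T^\eps\big(1+T^{1-Q/(2p')}\big).
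\end{equation}
Moreover, if $Q>2$ and $p>Q/(Q-2)$, then $Uf\in L^p$.
\end{proposition}

\begin{pf}
Put $M=1+\omega$. Suppose first that $Q>2$, and let $q=Q/(Q-2)$. The number $\Sigma=\sup_{0<\lambda\le1}\lambda^qM(\lambda)$ is finite. Since $q-1=2q/Q$, \eqref{rec} gives $\Sigma\le1+C\Sigma^{2/Q}$, so that $\Sigma\le C$. Using \eqref{rec} once more, we get
\begin{equation}\label{weak}
\omega(\lambda)\le C\lambda^{-q}\quad(\lambda\le1),\qquad\omega(\lambda)\le C/\lambda\quad(\lambda\ge1).
\end{equation}
Thus $\|(u-1)_+\|_1\le C\log T$. Splitting the next integral at $\lambda=T^{1-Q/2}$, we also obtain
\[
\|\min\{u,1\}\|_p^p\le C\int_0^1\lambda^{p-1}\min\{T/\lambda,\lambda^{-q}\}\,d\lambda\le C\big(1+T^{p-(p-1)Q/2}\big)\log T.
\]
This proves \eqref{sumnorm} for $Q>2$.

Letting $T\to\infty$, we see that \eqref{weak} holds for $Uf$. So the last assertion follows if $Uf$ is bounded. Let $O$ be a compact neighborhood of $e$, and take $f_1\in\cD$ with $f_1(yx)\ge f(x)$ for all $y\in O$ and $x\in G$. Then $Uf_1\ge Uf(x)$ on the set $Ox$, which has measure $|O|$. By \eqref{weak}, applied to a multiple of $f_1$, the values $Uf(x)$ are bounded.

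Now let $Q\le2$, and put $\lambda_0=T^{1-Q/2+\eps}$. For $\lambda\ge\lambda_0$ we have $M(\lambda)\le2T^{Q/2}$, so that \eqref{rec} gives
\[
M(2\lambda)\le1+CT^{-\eps}M(\lambda).
\]
After $k=\lceil1/\eps\rceil$ iterations we get $M(2^k\lambda_0)\le C$. By \eqref{rec}, $\omega(\lambda)\le C/\lambda$ for $\lambda\ge\lambda_1:=2^{k+1}\lambda_0$. Therefore $\|(u-\lambda_1)_+\|_1\le C\log T$, while
\[
\|\min\{u,\lambda_1\}\|_p\le\lambda_1^{1/p'}T^{1/p}\le CT^{1-Q/(2p')+\eps}.
\]
This is \eqref{sumnorm}.
\end{pf}

The last estimate of this section exploits the roots.

\begin{lemma}\label{thin}
Let $G$ be amenable, $f\in\cD$ and $1<p<\infty$. There are $c,C>0$ such that $\|U_1\rho_gf\|_p\le Ce^{-cD}$ whenever $D\ge1$ and $\alpha(g)\le-D$ for some root $\alpha$.
\end{lemma}

\begin{pf}
The group acts by isometries on the center of $\fg$ and on the quotient of $\fg$ by its nilradical. By the Jordan--H\"older theorem, $\alpha$ therefore occurs in an irreducible subquotient $\mathfrak a/\mathfrak a'$, where $\mathfrak a'$ contains the center and $\mathfrak a$ lies in the nilradical. Fix $Y\in\mathfrak a\setminus\mathfrak a'$, and put $Y'=\Ad(g^{-1})Y$. Then $\ad Y'$ is nilpotent, and
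\[
\|\ad Y'\|\ge c\,\dist(Y',\mathfrak a')\ge ce^D.
\]
Let $S=\supp f$. The logarithm of a unipotent matrix is a fixed polynomial in that matrix. Hence $\exp(rY')\in S^{-1}S$ implies $|r|\le C_0e^{-D}$. Put
\[
F=\rho_gf,\qquad J=\lceil e^{D/2}\rceil,\qquad y_j=\exp(2C_0e^{-D}jY)\quad(1\le j\le J).
\]
The supports $Sg^{-1}y_j^{-1}$ of the functions $\rho_{y_j}F$ are pairwise disjoint, since $g^{-1}y_i^{-1}y_jg\notin S^{-1}S$ for $i\ne j$.

Let $w=U_1^*U_1F$. It is smooth, and $\|w\|_2+\|\LL^*w\|_2\le3\|f\|_2$. Apply \eqref{subell} for $\LL^*$ to the functions $y\mapsto w(xy)$, square, and integrate in $x$. By right invariance of the measure we get
\[
\|\rho_{\exp(rY)}w-w\|_2\le C|r|^\eta\qquad(r\in\R).
\]
Now $\|U_1F\|_2^2=\langle F,w\rangle=\langle\rho_{y_j}F,\rho_{y_j}w\rangle$ for every $j$. Averaging over $j$,
\[
\|U_1F\|_2^2\le\Big\langle\frac1J\sum_j\rho_{y_j}F,\,w\Big\rangle+Ce^{-\eta D/2}\le CJ^{-1/2}+Ce^{-\eta D/2}.
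\]
This is the assertion for $p=2$. The general case follows by interpolation with the bounds $\|U_1F\|_1\le\|f\|_1$ and $\|U_1F\|_\infty\le\|f\|_\infty$.
\end{pf}

\section{Proof of Theorem \ref{main}: the case $p>p_*$}\label{sec:ex}

By Proposition \ref{reduction}-(ii), it suffices to show that $\min\{Uf,1\}\in L^p$ for some $f\in\cD$. If $G$ is not amenable, Lemma \ref{distr} gives $|\{Uf>\lambda\}|\le C/\lambda$, which is enough since $p>1$. So let $G$ be amenable. We prove that $Uf\in L^1+L^p$.

Suppose for the moment that $\gamma<\infty$, so that $G=E\rtimes H$. The right Haar measure in the coordinates $nk$ is $dn\,dk$. For nonnegative functions $F$ on $G$ and $\bar F$ on $H$, write $F\prec\bar F$ if
\[
F(nk)\le\bar F(k)\quad\mbox{and}\quad\int_EF(n'k)\,dn'\le\bar F(k)\qquad\mbox{for all }n\in E,\ k\in H.
\]
This relation is preserved by sums and averages. It also implies $\rho_gF\prec\rho_{\bar g}\bar F$, where $\bar g$ is the projection of $g$ on $H$. Finally, it implies
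\[
\int_G\min\{F,F^p\}\le\int_H\min\{\bar F,\bar F^p\}.
\]
So $F\in L^1+L^p$ as soon as $\bar F\in L^1+L^p$. We choose $f\in\cD$ and $\bar f\in\cD(H)$ with $f\prec\bar f$, $\bar f\le1$ and $\|\bar f\|_1\le1$, and denote by $\bar U_T,\bar U$ the potential operators on $H$.

If $\gamma=0$, then $Uf\prec\bar U\bar f\in L^p(H)$ by Proposition \ref{poly}, and we are done.

Let $0<\gamma\le\infty$; if $\gamma=\infty$, take any $f\in\cD$. Fix a small $\eps>0$. For $T=2,4,8,\dots$, put $D=T^\eps$, and let $\sigma$ be the first time at which $\alpha(h_t)\le-D$ for some root $\alpha$. By the strong Markov property,
\[
\int_T^{2T}P_tf\,dt\le\EE\big[U_T\rho_{h_T}f;\ \sigma>T\big]+\EE\big[U_{2T}\rho_{h_\sigma}f;\ \sigma\le T\big]=:F_T+F_T'.
\]
Since $U_{2T}=\sum_{j=0}^{2T-1}P_jU_1$, Lemma \ref{thin} gives $\|F_T'\|_p\le CTe^{-cT^\eps}$. Thus $\sum_TF_T'\in L^p$. Since $U_2f\in L^1$, it remains to treat $\sum_TF_T$.

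\medskip\noindent
\emph{The case $\gamma=\infty$.} If $\alpha(X_0)<0$ for some root, then $\PP(\sigma>T)\le Ce^{-cT}$ by \eqref{alpha}. Otherwise $\Pi=\emptyset$. By Gordan's alternative, a nontrivial nonnegative combination of the roots with $\alpha(X_0)=0$ vanishes on all the $X_j$, hence on $h_t$. For a root occurring in this combination, $\sigma>T$ implies $|\alpha(h_t)|\le CD$ on $[0,T]$. By (H2), $\alpha(h_t)$ is a nondegenerate Brownian motion, so that $\PP(\sigma>T)\le Ce^{-cT/D^2}$. In both cases, the norms $\|F_T\|_1=T\|f\|_1\PP(\sigma>T)$ are summable.

\medskip\noindent
\emph{The case $0<\gamma<\infty$.} Fix $\xi_0\in\Pi$ at which all the linear forms defining $\Pi$ are at least $1$. Let $\tau$ be the exit time of $\xi_0+W_t$ from $\Pi$. We use the classical estimate \cite{DB,BS}
\begin{equation}\label{cone}
\PP(\tau>t)\le Ct^{-\gamma/2}\qquad(t\ge1).
\end{equation}
If $\sigma>T$, then $D\xi_0+W_t\in\Pi$ for $t\le T$. By scaling, $\PP(\sigma>T)\le CT^{-\gamma(1-2\eps)/2}$. Moreover,
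\[
F_T\prec\bar F_T:=\EE\big[\bar U_T\rho_{\bar h_T}\bar f;\ \sigma>T\big].
\]
Estimate \eqref{sumnorm} holds uniformly for the right translates of $\bar f$. Hence
\[
\|\bar F_T\|_{L^1+L^p}\le C\,T^{-\gamma/2+(1+\gamma)\eps}\big(1+T^{1-Q/(2p')}\big).
\]
The assumption $p>p_*$ gives $Q/p'+\gamma>2$. So these norms are summable for small $\eps$, and $\sum_TF_T\in L^1+L^p$.\hfill$\Box$

\section{Proof of Theorem \ref{main}: the case $p\le p_*$}\label{sec:li}

The case $p=1$ is contained in Proposition \ref{reduction}-(i). So let $1<p\le p_*$, that is,
\begin{equation}\label{subcrit}
\gamma<2\quad\mbox{and}\quad Q/p'\le2-\gamma.
\end{equation}
Write $z_t=n_tk_t$ with $n_t\in E$ and $k_t\in H$, and let $B_R\subseteq H$ be as in Section \ref{sec:geo}. To reach the endpoint $p=p_*$ we need a lower bound with no loss in the exponent.

\begin{proposition}\label{tube}
If $\gamma<2$, there are a compact set $S\subseteq E$ and constants $A_1,c>0$ such that
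\[
\PP\big(z_t\in S\,B_{A_1\sqrt t}\big)\ge c\,t^{-\gamma/2}\qquad(t\ge2).
\]
\end{proposition}

\begin{pf}
We condition the Brownian motion to stay in $\Pi$. If $\gamma>0$, let $\xi_0$ and $\tau$ be as in \eqref{cone}, and let $\Theta$ be the homogeneous harmonic function defining $\gamma$, with $\Theta(\xi_0)=1$. Since $\Pi$ is convex, a barrier at a supporting hyperplane gives
\begin{equation}\label{barrier}
\Theta(\xi)\le C\dist(\xi,\partial\Pi)\,|\xi|^{\gamma-1}\le C|\xi|^\gamma\qquad(\xi\in\Pi).
\end{equation}
If $\gamma=0$, let $\xi_0=0$, $\Theta\equiv1$ and $\tau=\infty$. Put $\xi_r=\xi_0+W_r$. Then $\Theta(\xi_r)1_{\{\tau>r\}}$ is a martingale. Fix $t\ge2$, and let $\PT$ be the probability with density $\Theta(\xi_{2t})1_{\{\tau>2t\}}$. For a stopping time $\sigma\le2t$ and $\cA\in\cF_\sigma$,
\begin{equation}\label{tilt}
\PT(\cA)=\EE\big[\Theta(\xi_\sigma);\ \tau>\sigma,\ \cA\big].
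\end{equation}
No constant below depends on $t$.

Let $1\le s\le t$ and $s\le\sigma\le2s$. By optional stopping, \eqref{cone} and $\gamma<2$,
\begin{equation}\label{second}
\EE\big[|\xi_\sigma|^2;\ \tau>\sigma\big]\le|\xi_0|^2+2m\,\EE\min\{\tau,2s\}\le Cs^{1-\gamma/2}.
\end{equation}
H\"older's inequality then gives, for $0\le a<2$,
\begin{equation}\label{holder}
\EE\big[|\xi_\sigma|^a;\ \tau>\sigma,\ \cA\big]\le Cs^{a(2-\gamma)/4}\,\PP(\tau>s,\ \cA)^{1-a/2}.
\end{equation}
Suppose that $\cA$ depends only on the increments of $W$ in $[s,2s]$. Then $\PP(\tau>s,\cA)\le Cs^{-\gamma/2}\PP(\cA)$. Taking $a=\gamma$ and $\sigma=2s$, we obtain
\begin{equation}\label{transfer}
\PT(\cA)\le C\,\PP(\cA)^{1-\gamma/2}.
\end{equation}
The same bound holds for $\cA\in\cF_2$, directly by \eqref{tilt} and H\"older's inequality. We now show that, for large constants $A$ and $s_0$, each of the following four events has $\PT$-probability at least $7/8$.

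\medskip\noindent
(a) \emph{$|\xi_t|\le A\sqrt t$.} By \eqref{tilt} and \eqref{second}, the complement has probability at most $C(A\sqrt t)^{\gamma-2}t^{1-\gamma/2}=CA^{\gamma-2}$.

\medskip\noindent
(b) \emph{$|k_t|\le CA\sqrt t$.} Put $t_i=2^{-i}t$, and choose $I$ with $1\le t_I<2$. For $1\le i\le I$, Lemma \ref{spread} gives
\[
\PP\big(|k_{t_i}^{-1}k_{t_{i-1}}|>A\sqrt t\,2^{-i/4}\big)\le CA^{-1}2^{-i/4},\qquad\PP(|k_{t_I}|>A)\le CA^{-1}.
\]
By \eqref{transfer}, the union of these events has $\PT$-probability at most $CA^{\gamma/2-1}$. Outside this union, (b) follows from \eqref{product}.

\medskip\noindent
(c) \emph{$\sup_{0\le r\le1}\ell(z_j^{-1}z_{j+r})\le A+\log(1+j)$ for all integers $0\le j\le t$.} These suprema are identically distributed under $\PP$, with exponential moments of all orders. By \eqref{transfer}, the $j$-th inequality fails with $\PT$-probability at most $Ce^{-A}(1+j)^{-2}$.

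\medskip\noindent
(d) \emph{$\alpha(h_r)\ge(r/2)^{1/4}$ for every root $\alpha$ and all $s_0\le r\le t$.} Fix $\alpha$ and $1\le s\le t$. Let $\cA$ be the event that $\alpha(h_r)\le s^{1/4}$ for some $r\in[s,2s]$. Let $\sigma$ be the first such time, with $\sigma=2s$ outside $\cA$. If $\alpha(X_0)>0$, then $\PP(\cA)\le Ce^{-cs}$ by \eqref{alpha}, and $\PT(\cA)\le Ce^{-cs}$ by \eqref{holder}. If $\alpha(X_0)=0$, then $\gamma\ge1$, and $\dist(\xi_\sigma,\partial\Pi)\le Cs^{1/4}$ on $\cA\cap\{\tau>\sigma\}$. By \eqref{barrier} and \eqref{holder} with $a=\gamma-1$,
\[
\PT(\cA)\le Cs^{1/4}\,s^{(\gamma-1)(2-\gamma)/4}\,s^{-\gamma(3-\gamma)/4}=Cs^{-1/4}.
\]
It remains to sum over $s=s_0,2s_0,4s_0,\dots$, with $s\le t$.

\medskip
Suppose that (c) and (d) hold. For integers $0\le j\le t$, let $n_j'$ be the $E$-component of $z_j^{-1}z_{\min\{j+1,t\}}$. Then
\[
n_t=\prod_{0\le j\le t}k_j\,n_j'\,k_j^{-1}.
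\]
By (c), $\ell(z_j)\le C(1+j)^2$. By (c) and (d), $\alpha(z_j)=-\alpha(h_j)\le C-(j/2)^{1/4}$ for every root. Therefore \eqref{adbound} yields
\[
\sum_j\|\Ad(k_j)\log n_j'\|\le C\sum_{j\ge0}(1+j)^Ce^{-(j/2)^{1/4}}<\infty.
\]
So $n_t$ lies in a fixed ball $S$ of a left invariant metric on $E$.

We have shown that the event
\[
\cA_t=\{n_t\in S,\ \ |k_t|\le CA\sqrt t,\ \ |\xi_t|\le A\sqrt t\}\in\cF_t
\]
has $\PT(\cA_t)\ge1/2$. By \eqref{tilt}, $\PT(\cA_t)\le Ct^{\gamma/2}\PP(\cA_t)$, which completes the proof.
\end{pf}

We can now finish the proof of Theorem \ref{main}. If there is a nonzero subsolution in $L^p$, then $Uf\in L^p$ for some $f\in\cD$, by Proposition \ref{reduction}-(i). For $R\ge2$ put
\[
\Omega_R:=(\supp f)\,S\,B_{2A_1R}.
\]
By \eqref{product}, $\Omega_R\subseteq S'B_{CR}$ for a fixed compact set $S'\subseteq E$. So $|\Omega_R|\le CR^Q$. By right invariance and Proposition \ref{tube},
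\[
\int_{\Omega_R}Uf\ge\int_{R^2}^{2R^2}\!\int_Gf(y)\,\PP(yz_t\in\Omega_R)\,dy\,dt\ge cR^{2-\gamma}.
\]
Given $\eps>0$, write $Uf=F_1+F_2$ with $F_1\in L^1$ and $\|F_2\|_p\le\eps$. H\"older's inequality and \eqref{subcrit} give
\[
cR^{2-\gamma}\le\|F_1\|_1+C\eps R^{Q/p'}\le\|F_1\|_1+C\eps R^{2-\gamma}.
\]
This is impossible for $\eps$ small and $R$ large.\hfill$\Box$

\section{Proof of Theorem \ref{unimod}}\label{sec:un}

If $G$ has polynomial growth, it is amenable and has no roots, so that $\gamma=0$. If $G$ is unimodular and has exponential growth, then $\gamma=\infty$ by Lemma \ref{split}. Thus the case $p\ge1$ follows from Theorem \ref{main}.

Let $0<p<1$. We use Moser's iteration, gaining integrability by comparison with a potential, as Pascucci and Polidoro do in \cite{PP}. Let $O_r$, $r\le1$, be concentric coordinate balls around $e$, and let $v>0$ be a smooth subsolution. For $1/2\le r<r'\le1$, take a standard cutoff function $\zeta$, equal to $1$ on $O_r$ and supported in $O_{(r+r')/2}$. Then
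\[
(1-\LL)(\zeta v)\le F:=\zeta v-v\LL\zeta-2\sum_{j=1}^mX_j\zeta\,X_jv.
\]
The Caccioppoli inequality for $v$ gives $\|F\|_2\le C(r'-r)^{-2}\|v\|_{L^2(O_{r'})}$. By positivity of the resolvent, $\zeta v\le w:=\int_0^\infty e^{-t}P_tF\,dt$. Also $\|w\|_2+\|\LL w\|_2\le3\|F\|_2$. So \eqref{subell} and Sobolev's embedding give a fixed $q>2$ such that
\[
\|v\|_{L^q(O_r)}\le C(r'-r)^{-2}\|v\|_{L^2(O_{r'})}.
\]
The powers $v^a$, $a\ge1$, are subsolutions too. Moser's iteration yields $\sup_{O_r}v\le C(r'-r)^{-C}\|v\|_{L^2(O_{r'})}$. The usual interpolation and absorption argument then gives
\begin{equation}\label{moser}
\sup_{O_{1/2}}v\le C_p\Big(\int_{O_1}v^p\Big)^{1/p}.
\end{equation}

Now let $u$ be a subsolution with $\int|u|^p<\infty$. Its mollifications $u_k$ are smooth subsolutions converging to $u$ in $L^1_{\rm loc}$. Fix $x\in G$, apply \eqref{moser} to $v(y)=\log(1+e^{u_k(xy)})$, and let $k\to\infty$. Since the measure is also left invariant, $u\le C$ almost everywhere on $xO_{1/2}$, with $C$ independent of $x$. So $\widetilde u=\max\{u,-1\}$ is bounded and $|\widetilde u|\le C|u|^p$. Moreover, $\widetilde u$ is a subsolution, being an $L^1_{\rm loc}$ limit of smooth convex increasing functions of the $u_k$. Theorem \ref{main} with $p=1$ gives $\widetilde u=0$, hence $u=0$.\hfill$\Box$

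\section{Some examples}\label{sec:examples}

\subsection{}
On the Heisenberg group, let $[X,Y]=Z$. The operator $X^2+Y^2$ has $Q=4$ and $p_*=2$. For $X^2+Y^2+X$ we find $\fn_2=\operatorname{span}\{X,Z\}$ and $\fn_3=\R Z$, so that $Q=6$ and $p_*=3/2$. Thus the volume growth does not determine the critical exponent.

\subsection{}
The Mumford operator $\mathcal M=\partial_{x_1}^2+\cos x_1\,\partial_{x_2}+\sin x_1\,\partial_{x_3}$, considered in \cite{KL}, is left invariant on the universal cover of the group of rigid motions of the plane. Here $N=\R^3$, $K=SO(2)$ and $b=0$, so that $p_*=3$. For $\mathcal M-\partial_t$ we get $Q=5$ and $p_*=5/3$.

\subsection{}
We prove Corollary \ref{kolm}. The operator is left invariant for the law
\[
(x,t)\circ(x',t')=(x'+e^{-t'B}x,\ t+t'),
\]
whose right Haar measure is $e^{t\operatorname{trace}B}dx\,dt$. For $X_0=\langle Bx,\nabla\rangle-\partial_t$, the map $\ad X_0$ acts on $\R^n$ as $-B$. The values of the roots at $X_0$ are therefore the nonzero numbers $-\operatorname{Re}\lambda$, with $\lambda$ an eigenvalue of $B$. If one of them is negative, then $\gamma=\infty$.

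Otherwise $\gamma=0$ and $H=V_0\rtimes\R$, where $V_0$ is the real spectral subspace of $B$ for the eigenvalues in $i\R$. Let $B_0$ be the nilpotent part of $B|_{V_0}$. We can take $N=V_0\rtimes\R$, defined by $B_0$, and let $K$ be the torus generated by the semisimple part. Then $b$ spans the direction of $t$, and
\[
\fn_2=\R\partial_t\oplus B_0V_0,\qquad\fn_3=B_0V_0,\qquad\fn_{2j}=\fn_{2j+1}=B_0^jV_0\quad(j\ge2).
\]
Hence $Q=2+\dim V_0+2\sum_{j\ge1}\operatorname{rank}B_0^j$. A Jordan block of size $k$ contributes $k+k(k-1)=k^2$, and so $Q=2+d$.

\subsection{}
Let $\mathrm{Aff}=\R\times\,]0,\infty[$, with $(x,y)(x',y')=(x+yx',yy')$ and right Haar measure $dx\,dy/y$. On $\mathrm{Aff}\times\mathrm{Aff}$ put $Y_i=y_i\partial_{y_i}$ and consider, for $0<\vartheta<\pi$,
\[
\LL_\vartheta=(Y_1-\cos\vartheta\,Y_2)^2+(\sin\vartheta\,Y_2)^2+(y_1\partial_{x_1})^2+(y_2\partial_{x_2})^2.
\]
The roots are $\log y_1$ and $\log y_2$, the cone $\Pi$ is a wedge of angle $\vartheta$, and $Q=2$. Therefore
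\[
p_*=\max\{1,\,2\vartheta/\pi\}.
\]
So, among the symmetric elliptic operators on a single group, the critical exponent takes every value in $[1,2[$.

\subsection{}\label{small}
On $\mathrm{Aff}$ let $\LL=(y\partial_x)^2+(y\partial_y)^2+a\,y\partial_y$. Then $Q+\gamma=2$ and $p_*=\infty$ for $a\ge0$, while $p_*=1$ for $a<0$.

For $a=-1$ we have $\LL=y^2\Delta$. Given $0<p<1$ and an integer $k>1/p$, consider the nonzero harmonic function
\[
u(x,y)=\operatorname{Im}\prod_{j=1}^k(z-j)^{-1},\qquad z=x+iy.
\]
It is $O(y|z-j|^{-2})$ near the pole $j$, $O(y|z|^{-k-1})$ at infinity, and $O(y)$ elsewhere. Hence $\int|u|^p\,dx\,dy/y<\infty$. Unimodularity therefore cannot be dropped from Theorem \ref{unimod} when $p<1$.

\end{document}
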